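\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lh}{\widehat L}
\newcommand{\Mb}{\overline M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\up}[1]{\lceil #1\rceil}

\begin{document}

\title[Completeness for $N\times N$ Lax pairs]{A completeness theorem for discrete $N\times N$ Lax pairs with several separable terms in each entry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider partial difference Lax pairs of any size $N\ge2$, with $p$ separable terms in each entry of one matrix and $q$ in each entry of the other. The spectral terms are arbitrary meromorphic functions. We find all such pairs whose compatibility condition takes generic data to generic data. They form three explicit families, and none is underdetermined. The case $N=2$, $p=q=1$ gives Hay's completeness theorem. For every $N\ge3$ the list contains multi-component lattice sine-Gordon systems whose Lax pairs lie outside the familiar $\Z_N$-graded band family.
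\end{abstract}
\maketitle

\section{Introduction}
Many nonlinear lattice equations arise as the compatibility condition of two linear problems. A standard example is the lattice sine-Gordon equation
\[
\alpha\,(x\hat{\bar x}-\bar x\hat x)=\beta\,(x\bar x\hat x\hat{\bar x}-1),
\]
where $x=x(l,m)$, a bar denotes the shift $l\mapsto l+1$ and a hat denotes $m\mapsto m+1$. The linear problems, called a Lax pair, have the form $\bar\theta=L\theta$, $\hat\theta=M\theta$. The matrices $L$ and $M$ depend on $l$, $m$ and a spectral variable, and the two problems are compatible when
\begin{equation}\label{cc}
\Lh M=\Mb L .
\end{equation}

Hay \cite{h09} asked which equations can arise if the dependence on the spectral variable is not chosen in advance. He treated $2\times2$ matrices with one separable term in each entry, that is, one product of a function of $(l,m)$ (a lattice term) and a function of the spectral variable (a spectral term). By a case analysis he found that each resulting system is trivial, underdetermined or overdetermined, or reduces to one of two systems, LSG$_2$ and LMKdV$_2$. These extend the lattice sine-Gordon and modified KdV equations. He proposed allowing more terms in each entry as a further problem. He later admitted zero entries \cite{h11}, and constructed a hierarchy of $2\times2$ polynomial pairs with more terms in $L$ \cite{h12}.

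The classifications that we know for larger matrices prescribe the spectral dependence. Fordy and Xenitidis \cite{fx} classified $\Z_N$-graded pairs that are linear in the spectral variable. Izosimov \cite{iz} studied \eqref{cc} for periodic difference operators, which are $\Z_N$-graded matrices of Laurent polynomials. He observed, by counting equations, that solvability selects operators supported on arithmetic progressions. Carpentier \cite{ca} has a related result for differential-difference hierarchies. The refactorization of general matrix polynomials is also well known, see for example \cite{od}.

Here the spectral dependence is left free, as in \cite{h09}, and the restrictions to size two and to a single term are both removed. Listing the possible coincidences between spectral terms is no longer practical. We use instead a dimension count, which shows that the columns of the Lax matrices can differ from one another in very few ways.

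Section \ref{results} states the results. Section \ref{method} shows that every well-posed pair is on our list. Section \ref{derive} proves the converse and derives the lattice systems. Section \ref{bad} treats the trivial, overdetermined and underdetermined cases and recovers the $2\times2$ theorem.

\subsection{Results}\label{results}
We begin with the systems that take the place of LSG$_2$ and LMKdV$_2$. Fix $\ep=(\ep_1,\dots,\ep_N)\in\{0,1\}^N$. Let $X=(x_{jk})$ and $Y=(y_{jk})$ be matrices of lattice terms, with all indices read modulo $N$. The system LSG$(\ep)$ is
\begin{subequations}\label{lsg}
\begin{align}
\widehat XY&=\overline YX,\label{lsga}\\
\sum_{j=i+\ep_i}^{k-1+\ep_k}\hat x_{ij}y_{jk}&=\sum_{j=i+1-\ep_i}^{k-\ep_k}\bar y_{ij}x_{jk}\qquad(i<k<i+N).\label{lsgb}
\end{align}
\end{subequations}
Its Lax pair, for any nonconstant spectral function $z$, is
\begin{equation}\label{lsglp}
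L_{jk}=\begin{cases}x_{jk},&j<k,\\ z^{\ep_j}x_{jj},&j=k,\\ z\,x_{jk},&j>k,\end{cases}
\qquad
M_{jk}=\begin{cases}y_{jk},&j<k,\\ z^{1-\ep_j}y_{jj},&j=k,\\ z\,y_{jk},&j>k.\end{cases}
\end{equation}
Constant $\ep$ gives a graded pair of the kind in \cite{iz}, and LSG$_2$ if $N=2$. We have not found the systems with $N\ge3$ and nonconstant $\ep$ in the literature. The smallest has the Lax pair
\[
L=\begin{pmatrix}zx_{11}&x_{12}&x_{13}\\zx_{21}&x_{22}&x_{23}\\zx_{31}&zx_{32}&x_{33}\end{pmatrix},\qquad
M=\begin{pmatrix}y_{11}&y_{12}&y_{13}\\zy_{21}&zy_{22}&y_{23}\\zy_{31}&zy_{32}&zy_{33}\end{pmatrix}.
\]

To state the completeness theorem, let $K$ be the field of meromorphic functions of the spectral variable on a connected domain in $\C$. A \emph{Lax pair of type $(N;p,q)$} is a choice of $\C$-subspaces $V_{jk},W_{jk}\subset K$ of dimensions $p$ and $q$, for $1\le j,k\le N$. The entries $L_{jk}$ and $M_{jk}$ range over $V_{jk}$ and $W_{jk}$, and their coordinates in fixed bases are the lattice terms. On one lattice square, \eqref{cc} is a system of algebraic equations for the lattice terms of $L,M,\Lh,\Mb$. \emph{Generic} means outside a proper algebraic subset, and \emph{invertible} means invertible over $K$.

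\begin{Def}
A Lax pair is \textbf{well posed} if \eqref{cc} has an irreducible algebraic family of solutions whose projections to $(L,M)$ and to $(\Lh,\Mb)$ both have dense image.
\end{Def}

Thus generic data on two sides of a square produce generic data on the other two, and the step can be repeated. Uniqueness is not assumed.

Two pairs are \emph{equivalent} if they are related by conjugating both matrices by a permutation matrix or a diagonal matrix over $K$, and by multiplying $L$ and $M$ by nonzero elements of $K$. These operations do not change the lattice equations. For nonconstant $z\in K$ put $P_t(z)=\operatorname{span}_\C(1,z,\dots,z^{t-1})$.

\begin{Def}
A \textbf{staircase} consists of integers $n\ge2$ and $c$, positive integers $N_k$ $(k\in\Z)$ with $N_1+\dots+N_n=N$, and a nondecreasing map $a:\Z\to\Z$, subject to two conditions. First, $N_k$ and $a(k)-k$ are unchanged by $k\mapsto k+n$ and by $k\mapsto k+c$. Second, with $b(j)=c+\min\{i:a(i)>j\}$,
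\begin{equation}\label{balance}
\sum_{j:\,a(j)=s}N_j+\sum_{j:\,b(j)=s}N_j=N_{s-1}+N_s\qquad(s\in\Z).
\end{equation}
\end{Def}

\begin{theorem}\label{main}
Let $N\ge2$ and $p,q\ge1$. A Lax pair of type $(N;p,q)$ is well posed if and only if it is equivalent to one of the following, written in blocks of sizes $N_1,\dots,N_n$.
\begin{enumerate}
\item[(A)] There is one block. One matrix is independent of the spectral variable, and all entries of the other range over the same subspace of $K$.
\item[(B)] $L=L_0H$ and $M=H^{-1}M_0$, where $H=\operatorname{diag}(h_1I_{N_1},\dots,h_nI_{N_n})$ and the entries of $L_0$ and $M_0$ range over $P_p(z)$ and $P_q(z)$. If $p=q=1$, the $h_k$ are any nonzero functions with nonconstant pairwise ratios. Otherwise $h_k=(z-z_k)^{\pm1}$, with distinct constants $z_k$ and the same sign for all $k$.
\item[(C)] For some staircase, the entries in block $(j,k)$ of $L$ and of $M$ range over
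\[
z^{\up{(a(j)-k)/n}}P_p(z)\qquad\text{and}\qquad z^{\up{(b(j)-k)/n}}P_q(z).
\]
\end{enumerate}
In each case, for generic $(L,M)$, the invertible solution $(\Lh,\Mb)$ is unique up to a block diagonal gauge transformation independent of the spectral variable.

If $p=q=1$, a pair is already on this list if, for generic $(L,M)$, equation \eqref{cc} has an invertible solution with no zero lattice term.
\end{theorem}

For each $N$ there are finitely many staircases, up to adding multiples of $n$ to $a$ and $c$. When the gauge transformations are diagonal they have a closed form.

\begin{theorem}\label{scalar}
The staircases with all $N_k=1$ are
\[
a(j)=j+u+\ep_j,\qquad b(j)=j+v+1-\ep_j,\qquad c=u+v,
\]
where $u,v\in\Z$ and $\ep:\Z\to\{0,1\}$ is invariant under shifts by $N$, $u$ and $v$. A site-dependent relabelling of the lattice terms turns the corresponding pair into \eqref{lsglp}, with $x_{jk}\in P_p(z)$ and $y_{jk}\in P_q(z)$. For $p=q=1$ the lattice system is LSG$(\ep)$.
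\end{theorem}

Family (A), and family (B) with $p=q=1$, are solved by a matrix inversion (section \ref{trivial}). So every other well-posed pair is equivalent to one that is rational in a single spectral function. With one term in each entry and diagonal gauge freedom, every nontrivial well-posed system, of any size, is one of the systems LSG$(\ep)$.

\section{Method of identifying the well-posed Lax pairs}\label{method}

\subsection{Products of spectral terms}
For subspaces $S,T\subset K$, let $ST$ be the span of all products. A \emph{multiple} of $S$ is a space $hS$ with $h\in K^*$. If $0<\dim S<\infty$ and $hS\subset S$, then $h$ is constant, because multiplication by $h$ has an eigenvector.

Part (c) of the next lemma is a case of the linear Vosper theorem of Bachoc, Serra and Z\'emor \cite[Theorem 33]{bsz}. We include a short proof.

\begin{lemma}\label{prod}
Let $S,S'\subset K$ have dimension $s\ge1$, and let $T,T'\subset K$ have dimension $t\ge1$.
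\begin{enumerate}
\item[(a)] $\dim ST\ge s+t-1$, and $\dim(uT+vS)\ge s+t-1$ for generic $u\in S'$, $v\in T'$.
\item[(b)] If $z$ is nonconstant and $\dim(T+zT)\le t+1$, then $T$ is a multiple of $P_t(z)$.
\item[(c)] If $s,t\ge2$ and $\dim ST=s+t-1$, then $S$ and $T$ are multiples of $P_s(z)$ and $P_t(z)$ for some $z$.
\item[(d)] For $t\ge2$, $P_t(z')$ is a multiple of $P_t(z)$ if and only if $z'$ is a M\"obius function of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a point at which bases of the four spaces are holomorphic with nonzero Wronskians. The orders of vanishing there are $0,\dots,s-1$ in $S$ and $S'$, and $0,\dots,t-1$ in $T$ and $T'$. The dimension of a space equals the number of orders that occur in it.

(a) The orders $0,\dots,s+t-2$ occur in $ST$. They also occur in $uT+vS$ when $u$ has order $s-1$ and $v$ has order $0$, and the generic dimension is at least as large.

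(b) We use induction, the case $t=1$ being clear. Since $zT\ne T$, the space $T_0=T\cap z^{-1}T$ has dimension $t-1$. We have $T_0\subsetneq T_0+zT_0\subset T$, so $T=T_0+zT_0$, and the induction hypothesis applies to $T_0$.

(c) Take $u\in S$ of order $s-2$ and $uz\in S$ of order $s-1$, so that $z$ has order $1$. The space $u(T+zT)$ lies in the part of $ST$ of order at least $s-2$, which has dimension $t+1$. By (b), $T=gP_t(z)$, and $g$ has order $0$. The same argument with $gz^{t-2},gz^{t-1}\in T$ applies to $S$.

(d) Ratios of elements of $P_t(z)$ generate the field $\C(z)$, whose generators are the M\"obius functions of $z$. The converse follows by clearing denominators.
\end{proof}

\subsection{Counting equations}
Put $d=p+q$ and write \eqref{cc} as
\[
RC=0,\qquad R=\begin{pmatrix}\Lh&-\Mb\end{pmatrix},\qquad C=\begin{pmatrix}M\\L\end{pmatrix}.
\]
Let $E$ index the $2N$ rows of $C$. It has two \emph{halves}, the rows of $M$ and the rows of $L$. Let $\cR_{ie}$ and $\cC_{ek}$ be the spaces over which the entries of $R$ and $C$ range. Row $i$ of $R$ ranges over $\cR_i=\bigoplus_e\cR_{ie}$, of dimension $dN$, and $C$ ranges over $\cC=\bigoplus_{e,k}\cC_{ek}$.

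Let $r_{ik}$ be the largest value of $\dim\sum_e\xi_e\cC_{ek}$ for $\xi\in\cR_i$. Call $\xi$ \emph{regular} if it attains this value for every $k$. The regular rows form a nonempty Zariski open set. Throughout this section we assume only the following.
\begin{equation}\tag{H}\label{H}
\text{For generic $C$, some solution $R$ has rank $N$ over $K$ and regular rows.}
\end{equation}
A well-posed pair satisfies \eqref{H}. If $p=q=1$, every row without zero entries is regular, so the last hypothesis of Theorem \ref{main} also implies \eqref{H}.

\begin{lemma}\label{count}
The set $Z_i=\{(\xi,C):\xi\in\cR_i\text{ regular},\ \xi C=0\}$ is irreducible and has dense image in $\cC$. For generic $C$, the solutions $\xi\in\cR_i$ of $\xi C=0$ form a space of dimension
\begin{equation}\label{delta}
\delta_i=dN-\sum_kr_{ik}\ge1.
\end{equation}
\end{lemma}

\begin{proof}
For regular $\xi$ the map $C\mapsto\xi C$ has rank $\sum_kr_{ik}$, since the columns of $C$ vary independently. So $Z_i$ is a vector bundle over the regular rows, and $\dim Z_i=dN+\dim\cC-\sum_kr_{ik}$. By \eqref{H} its image in $\cC$ is dense and the generic solution space is nonzero. The generic fibre over $\cC$ is a nonempty open subset of that solution space, which gives \eqref{delta}.
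\end{proof}

The number of scalar equations in entry $(i,k)$ of \eqref{cc} is $\dim\sum_e\cR_{ie}\cC_{ek}$. We next show that $r_{ik}$ equals this number whenever $r_{ik}$ is small.

\begin{lemma}\label{small}
We have $r_{ik}\ge d-1$. If $r_{ik}=d-1$, all the spaces $\cR_{ie}\cC_{ek}$, $e\in E$, coincide and have dimension $d-1$. If $r_{ik}=d$, their sum has dimension $d$.
\end{lemma}

\begin{proof}
For $S\subset E$ put $\Sigma_S(\xi)=\sum_{e\in S}\xi_e\cC_{ek}$, and let $r(S)$ be its generic dimension. By Lemma \ref{prod}(a), $r(S)\ge d-1$ whenever $S$ meets both halves. If $e\in S$ and $r(S\setminus e)=r(S)$, then varying $\xi_e$ alone shows that
\begin{equation}\label{absorb}
\cR_{ie}\cC_{ek}\subset\Sigma_{S\setminus e}(\xi)=\Sigma_S(\xi)\qquad\text{for generic }\xi.
\end{equation}

Suppose that $S$ meets both halves, $|S|\ge3$ and $r(S)=d-1$. Choose $e\in S$ so that $S\setminus e$ still meets both halves. Then \eqref{absorb} applies, and the inclusion is an equality by Lemma \ref{prod}(a). So the generic $\Sigma_S(\xi)$ is a fixed space $U$ of dimension $d-1$. It contains, and hence equals, $\cR_{ie'}\cC_{e'k}$ for every $e'\in S$. Taking $S=E$ settles the case $r_{ik}=d-1$.

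Let $r_{ik}=d$. If $r(E\setminus e)=d$ for all $e$, then \eqref{absorb} gives the result. Otherwise the previous paragraph applies to $S=E\setminus e$ for some $e$, since $N\ge2$. Multiplication by $\xi_e$ then defines a linear family of maps $\cC_{ek}\to K/U$ of generic rank one. Two rank one maps with different kernels and different images have a sum of rank two. Hence the nonzero maps of the family share their image or share their kernel. If they shared their kernel, the equation $\xi C=0$ would confine the entry $C_{ek}$ to that hyperplane on a dense subset of $Z_i$, contrary to Lemma \ref{count}. So they share their image, and $U+\cR_{ie}\cC_{ek}$ has dimension $d$.
\end{proof}

\begin{lemma}\label{shape}
There are spaces $P,Q$ and functions $f_{jk},g_{jk}\in K^*$ such that
\[
V_{jk}=f_{jk}P,\qquad W_{jk}=g_{jk}Q,\qquad\dim PQ=d-1.
\]
If $p,q\ge2$, we may take $P=P_p(z)$ and $Q=P_q(z)$.
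\end{lemma}

\begin{proof}
By \eqref{delta}, each $i$ has a $k=k(i)$ with $r_{ik}=d-1$. By Lemma \ref{small} there is a space $U_i$ of dimension $d-1$ with $V_{ij}W_{jk}=W_{ij}V_{jk}=U_i$ for all $j$.

If $q=1$, all the $V_{ij}$ and $V_{j,k(i)}$ are multiples of $U_i$. In particular $V_{i',k(i)}$ is a multiple of both $U_i$ and $U_{i'}$, so all the $V_{jk}$ are multiples of one space. The case $p=1$ is symmetric.

If $p,q\ge2$, apply Lemma \ref{prod}(c) to each of these products. By Lemma \ref{prod}(d), applied to $U_i$, one function $z$ serves for all products with the same $i$. By the same lemma, applied to $V_{i',k(i)}$, it serves for all $i$.
\end{proof}

\subsection{Blocks}
Put $U=PQ$. The functions $f_{jk},g_{jk}$ matter only up to constant factors, so we regard them as elements of $\Gamma=K^*/\C^*$. This group is torsion free. Let
\[
F=\begin{pmatrix}f&g\end{pmatrix},\qquad G=\begin{pmatrix}g\\f\end{pmatrix},\qquad
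\rho_i=(F_{ie}^{-1})_{e\in E},\qquad\gamma_k=(G_{ek})_{e\in E}.
\]
We view $\rho_i$ and $\gamma_k$ as functions $E\to\Gamma$ modulo a common factor from $\Gamma$. Rows or columns that differ by such a factor are called \emph{proportional}. Since $\cR_{ie}\cC_{ek}=F_{ie}G_{ek}U$, Lemma \ref{small} shows that $r_{ik}=d-1$ exactly when $\rho_i=\gamma_k$.

\begin{lemma}\label{blocks}
After an equivalence, the indices split into $n$ blocks, of sizes $N_1,\dots,N_n$, such that $f_{jk}$ and $g_{jk}$ depend only on the blocks of $j$ and $k$. With indices now labelling blocks, the following hold.
\begin{enumerate}
\item[(a)] The classes $\gamma_1,\dots,\gamma_n$ are distinct, and $\rho_i=\gamma_{\sigma(i)}$ for a permutation $\sigma$ with $N_{\sigma(i)}=N_i$. Explicitly, there are $\pi_i\in\Gamma$ with
\begin{equation}\label{dual}
f_{ij}\,g_{j\sigma(i)}=g_{ij}\,f_{j\sigma(i)}=\pi_i\qquad\text{for all }i,j.
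\end{equation}
\item[(b)] $r_{ik}=d$ for $k\ne\sigma(i)$.
\item[(c)] For generic $C$ and any solution $R$ of rank $N$, the rows in block $i$ of $R$ are a basis of $\{\xi\in\cR_i:\xi C=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with the original indices $1,\dots,N$. Suppose that a class occurs $\mu'\ge1$ times among the $\rho_i$ and $\mu$ times among the $\gamma_k$, and let $\rho_i$ be in it. By \eqref{delta}, $\delta_i\le\mu$, with equality only if $r_{ik}=d$ for all the other columns. After division by suitable functions, the $\mu'$ corresponding rows of $R$ are independent solutions in $\cR_i$. Therefore
\[
\mu'\le\delta_i\le\mu .
\]
The numbers $\mu'$ sum to $N$ and the numbers $\mu$ sum to at most $N$, so equality holds throughout. In particular \eqref{dual} holds for some permutation of $1,\dots,N$.

By \eqref{dual}, column $j'$ of $G$ is $h$ times column $j$ if and only if row $j'$ of $F$ is $h^{-1}$ times row $j$. So the $\rho_j$ and the $\gamma_j$ define the same partition of the indices. A conjugation $f_{jk}\mapsto t_jf_{jk}/t_k$, $g_{jk}\mapsto t_jg_{jk}/t_k$ makes all these factors $h$ equal to $1$. Statements (a)--(c) now follow from $\mu'=\delta_i=\mu$.
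\end{proof}

\begin{lemma}\label{two}
For $k\ne k'$, the function $\gamma_k/\gamma_{k'}$ takes exactly two values on $E$. If $y$ is their ratio, then $P$ and $Q$ are multiples of $P_p(y)$ and $P_q(y)$.
\end{lemma}

\begin{proof}
Represent the values by $w_e\in K^*$, scaled so that one is $1$ and another is a nonconstant function $y$. Apply Lemma \ref{small} to the entries $(\sigma^{-1}(k'),k)$ and $(\sigma^{-1}(k),k')$. It shows that $\sum_ew_eU$ and $\sum_ew_e^{-1}U$ have dimension $d$. They therefore equal $U+yU$ and $U+y^{-1}U$.

By Lemma \ref{prod}(b), $U$ is a multiple of $P_{d-1}(y)$. Thus $w_eP_{d-1}(y)\subset P_d(y)$, which gives $w_e\in\operatorname{span}(1,y)$. In the same way $w_e^{-1}\in\operatorname{span}(1,y^{-1})$. Both can hold only if $w_e$ is a constant times $1$ or $y$. The claim about $P$ and $Q$ is immediate if $p$ or $q$ is $1$, and follows from Lemma \ref{prod}(d) otherwise.
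\end{proof}

We write $[\,\cdot\,]$ for $1$ if the enclosed statement holds and $0$ if it does not.

\begin{lemma}\label{chain}
If $n\ge2$, one of the following holds.
\begin{enumerate}
\item[(i)] $n\ge3$, and $(\gamma_k/\gamma_n)(e)=h_k^{[e\in S]}$ for a nonempty proper subset $S\subset E$ and distinct $h_k\in\Gamma$.
\item[(ii)] After renumbering the blocks, $(\gamma_k/\gamma_n)(e)=z^{[s(e)>k]}$ for some $z\ne1$ in $\Gamma$ and a surjection $s:E\to\{1,\dots,n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k<n$ write $(\gamma_k/\gamma_n)(e)=h_k^{[e\in S_k]}$. The pair $(h_k,S_k)$ may be replaced by $(h_k^{-1},E\setminus S_k)$. If all the $S_k$ cut $E$ into the same two parts, we have (i), or (ii) when $n=2$.

Suppose that $S_k$ and $S_{k'}$ cut $E$ differently. Then at least three of the sets
\[
S_k\cap S_{k'},\qquad S_k\setminus S_{k'},\qquad E\setminus(S_k\cup S_{k'}),\qquad S_{k'}\setminus S_k
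\]
are nonempty. On them $\gamma_k/\gamma_{k'}$ takes the values $h_k/h_{k'}$, $h_k$, $1$, $1/h_{k'}$. Cyclically adjacent values in this list are different, so Lemma \ref{two} forces $h_{k'}=h_k^{\pm1}$. If $h_{k'}=h_k$, the values $h_k,1,h_k^{-1}$ are distinct and $1$ occurs. One of the two differences is then empty, so $S_k$ and $S_{k'}$ are nested.

If the cuts are not all the same, the graph joining indices with different cuts is connected. We may therefore take $h_k=z$ for all $k<n$. No two $S_k$ are equal, since the $\gamma_k$ are distinct. No two are complementary, since a set giving a different cut cannot be nested with both. So the $S_k$ form a strict chain, which is (ii).
\end{proof}

\subsection{List of spectral dependences}

\subsubsection{One block}
If $n=1$, all entries of $L$ range over one space and so do all entries of $M$. This is (A) if $p$ or $q$ is $1$. Otherwise it is (B), by Lemma \ref{shape}.

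\subsubsection{Case (i)}
Here $G$ has only two rows up to proportionality. If $S$ contained some rows of $f$ but not all, the $n$ block columns of $f$ would be pairwise non-proportional. By \eqref{dual}, so would the $n\ge3$ block rows of $g$, which is impossible. The same holds with $f$ and $g$ interchanged. So $S$ is one of the halves, and we may take it to be the rows of $f$.

After a conjugation, $f_{jk}=\alpha_jh_k$ and $g_{jk}=\beta_j$. By \eqref{dual}, $\alpha_j$ and $\beta_jh_j$ are independent of $j$. Rescaling gives $L=L_0H$ and $M=H^{-1}M_0$.

If $d\ge3$, Lemmas \ref{two} and \ref{prod}(d) let us take $P=P_p(z)$ and $Q=P_q(z)$, with every ratio $h_k/h_{k'}$, $k\ne k'$, a M\"obius function of $z$. Any two of the functions $h_k/h_1$, $k\ge2$, then share their zero or their pole. Hence they all share their zero or all share their pole. After a M\"obius change of $z$ that makes these points finite, $h_k/h_1=((z-z_k)/(z-z_1))^{\pm1}$ in $\Gamma$, with a common sign. This is (B).

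\subsubsection{Case (ii)}
By Lemma \ref{two} we may take $P=P_p(z)$ and $Q=P_q(z)$. Let $a(j)$ and $b(j)$ be the values of $s$ on block row $j$ of $L$ and of $M$. After a conjugation,
\[
f_{jk}=\alpha_jz^{\up{(a(j)-k)/n}},\qquad g_{jk}=\beta_jz^{\up{(b(j)-k)/n}}.
\]
By \eqref{dual}, the ratios $\alpha_j/\alpha_1$ and $\beta_j/\beta_1$ are powers of $z$. By rescaling $L$ and $M$ and adding multiples of $n$ to the $a(j)$ and $b(j)$, we arrange that $\alpha_j=\beta_j=1$. Then each $\pi_i$ is a power of $z$. For suitable integers $\tau(i)\equiv\sigma(i)\pmod n$, equation \eqref{dual} reads
\begin{equation}\label{ceil}
\Big\lceil\frac{a(i)-j}n\Big\rceil+\Big\lceil\frac{b(j)-\tau(i)}n\Big\rceil=1=
\Big\lceil\frac{b(i)-j}n\Big\rceil+\Big\lceil\frac{a(j)-\tau(i)}n\Big\rceil .
\end{equation}
Extend $a,b,\tau$ to maps of $\Z$ that commute with the shift by $n$, and extend $N_k$ periodically. Then $\tau$ is a bijection and \eqref{ceil} holds for all $i,j\in\Z$. Taken for all $i,j$, it is equivalent to
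\begin{equation}\label{adj}
a(i)\le j\iff b(j)>\tau(i),\qquad\qquad b(i)\le j\iff a(j)>\tau(i).
\end{equation}

It follows that $a$ and $b$ are nondecreasing, and that $a(i)$ and $b(i)$ are also nondecreasing functions of $\tau(i)$. If $i<i'$ and $\tau(i)>\tau(i')$, we would have $a(i)=a(i')$ and $b(i)=b(i')$. Then $i\not\equiv i'\pmod n$ and $\rho_i=\rho_{i'}$, contrary to Lemma \ref{blocks}(a). So $\tau$ is increasing, that is, $\tau(i)=i+c$. In particular $N_{i+c}=N_i$.

The second equivalence in \eqref{adj} gives $b(j)=\min\{i:a(i)>j+c\}$. The two together give
\[
a(i)>j\iff b(j)\le i+c\iff a(i+c)>j+c .
\]
Hence $a(i+c)=a(i)+c$ and $b(j)=c+\min\{i:a(i)>j\}$.

It remains to prove \eqref{balance}. Denote its left side by $e_s$. In a row vector of Laurent polynomials, say that a term $z^r$ in block $k$ has \emph{position} $k+nr$. Let $\Pi[s,s']$ be the space of row vectors with positions in $[s,s']$. It has dimension $N_s+\dots+N_{s'}$. We have
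\[
\cR_i=\Pi[a(i),a(i)+pn-1]\oplus\Pi[b(i),b(i)+qn-1],
\]
and we use this formula for all $i\in\Z$, so that $\cR_{i+n}=z\cR_i$.

Put $s=i+c$. By \eqref{adj}, the positions $j$ in the first summand are those with $s<b(j)\le s+pn$. The positions in the second are those with $s<a(j)\le s+qn$. Intersecting with $\cR_{i-1}$ removes the positions with $b(j)=s+pn$ and $a(j)=s+qn$ respectively. Thus
\[
\dim(\cR_i\cap\cR_{i-1})=dN-e_s .
\]
Right multiplication by $M$ sends position $j$ into $\Pi[b(j),b(j)+qn-1]$, and right multiplication by $L$ sends it into $\Pi[a(j),a(j)+pn-1]$. So $\xi\mapsto\xi C$ maps $\cR_i\cap\cR_{i-1}$ into $\Pi[s+1,s+dn-2]$, which has dimension $dN-N_{s-1}-N_s$.

For generic $C$ this map is injective. Indeed, by Lemma \ref{blocks}(c), an element of its kernel lies in the $K$-span of each of two different block rows of $R$, and $R$ has rank $N$. Hence $e_s\ge N_{s-1}+N_s$. Both sides sum to $2N$ over a period, so they are equal. The pair is of type (C), and we have shown that \eqref{H} places a pair on the list of Theorem \ref{main}.

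\section{Derivation of the lattice systems}\label{derive}

\subsection{The listed pairs are well posed}\label{suff}
Family (A) is treated in section \ref{trivial}. In family (B) we have $\rho_i=\gamma_i$. In family (C), the definition of a staircase gives \eqref{adj} with $\tau(i)=i+c$. It therefore gives \eqref{ceil}, so $\rho_i=\gamma_{i+c}$.

In both families an entry of \eqref{cc} contains $d-1$ scalar equations if $\rho_i=\gamma_k$, and $d$ otherwise. So the product $RC$ takes values in a space $T$ of dimension $dN^2-D$, where $D=\sum_{k=1}^nN_k^2$. Each of $R$ and $C$ has $dN^2$ lattice terms.

It is enough to find one solution $(R_0,C_0)$ for which both linear maps
\begin{equation}\label{maps}
R\mapsto RC_0,\qquad C\mapsto R_0C
\end{equation}
have kernels of dimension $D$, so that both are onto $T$. To see this, consider those $C$ for which $R\mapsto RC$ is onto $T$. They form a nonempty Zariski open set, and the solutions $(R,C)$ over it form a vector bundle, which is irreducible. Since the second map in \eqref{maps} is onto, the implicit function theorem gives, for every $R$ near $R_0$, a solution with $C$ near $C_0$. So both projections of the bundle have dense image.

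\subsubsection{One term in each entry}
Let $p=q=1$. Return to the indices $1,\dots,N$, and permute the rows of $R$ so that $\rho_i=\gamma_i$. We partition $E$ into pairs $\{e_i,e_i'\}$, $1\le i\le N$, such that
\begin{equation}\label{pairing}
(\gamma_i/\gamma_k)(e_i)\ne(\gamma_i/\gamma_k)(e_i')\qquad\text{whenever }\gamma_k\ne\gamma_i .
\end{equation}

In (B), pair row $i$ of $M$ with row $i$ of $L$. Then \eqref{pairing} holds because the $h_k$ are distinct in $\Gamma$.

In (C), let $s(e)\in\{1,\dots,n\}$ be the residue modulo $n$ of $a(j)$ or $b(j)$, according as $e$ lies in block row $j$ of $L$ or of $M$. Up to a factor depending only on $e$, the value of $\gamma_k$ at $e$ is $z^{[s(e)>t]}$ for $k$ in block $t$. By \eqref{balance}, $s$ takes the value $t$ exactly $N_{t-1}+N_t$ times. So we can choose the pairs with $s(e_i)=t$ and $s(e_i')\equiv t+1$ for $i$ in block $t$. The ratio $\gamma_k(e_i')/\gamma_k(e_i)$ for $k$ in block $t$ is then $z$ times its value for any other $k$. This gives \eqref{pairing}.

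Let column $i$ of $C_0$ and row $i$ of $R_0$ be nonzero exactly at $e_i$ and $e_i'$. Since $\rho_i=\gamma_i$, the lattice terms can be chosen so that their product vanishes. The pairs are disjoint, so $R_0C_0=0$.

For $\xi\in\cR_k$, the $i$th component of $\xi C_0=0$ involves only $\xi_{e_i}$ and $\xi_{e_i'}$. It is one condition if $\gamma_k=\gamma_i$. Otherwise, by \eqref{pairing}, it forces both to vanish. The solutions in $\cR_k$ therefore have dimension equal to the size of the block of $k$. The columns of $R_0C=0$ behave in the same way, so both kernels in \eqref{maps} have dimension $D$.

\subsubsection{More terms}
Let $d\ge3$, so that the $f_{jk}$ and $g_{jk}$ are rational in $z$. Take a generic solution $(L_1,M_1,\Lh_1,\Mb_1)$ in the family just constructed for the one-term pair with the same $f$ and $g$. Its four matrices are invertible, and its two kernels have dimension $D$.

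Choose coprime polynomials $\phi(z)$ and $\psi(z)$ of degrees $p-1$ and $q-1$, with simple roots that avoid the zeros and poles of the $f_{jk}$, the $g_{jk}$ and the four determinants. Then $(\phi L_1,\psi M_1,\phi\Lh_1,\psi\Mb_1)$ is a solution of type $(N;p,q)$.

If $\Lh\,\psi M_1=\Mb\,\phi L_1$, then $\Lh$ vanishes at the roots of $\phi$ and $\Mb$ vanishes at the roots of $\psi$. So $(\Lh/\phi,\Mb/\psi)$ lies in the first kernel of the one-term problem, and conversely. The first kernel thus has dimension $D$, and the second is treated in the same way. Hence all pairs in (B) and (C) are well posed.

\subsection{The systems LSG$(\ep)$}
We now prove Theorem \ref{scalar}. Let all $N_k=1$, so that $n=N$, and put $a^*(j)=\min\{i:a(i)>j\}$. The two sums in \eqref{balance} equal $a^*(s)-a^*(s-1)$ and $a(s)-a(s-1)$. So \eqref{balance} says that
\[
a(j)+a^*(j)=2j+1+\kappa
\]
for a constant $\kappa$. Put $w_j=a(j)-j$. Since $a(i)\le j$ is equivalent to $a^*(j)>i$, we obtain
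\[
w_i\le t\iff w_{i+t}\le t+\kappa\qquad(i,t\in\Z).
\]
The periodic sets $T_t=\{i:w_i\le t\}$ and $T_{t+\kappa}$ therefore have the same density for every $t$. This density is $0$ for small $t$ and $1$ for large $t$, so $\kappa=0$. Hence $T_t$ is invariant under the shift by $t$.

Let $u=\min w$ and $i\in T_u$. Since $T_u\subset T_{u+1}$, the set $T_{u+1}$ contains $i+u\Z+(u+1)\Z=\Z$. So $w_j=u+\ep_j$, where $\ep$ takes values in $\{0,1\}$ and is invariant under the shift by $u$. With $v=c-u$ we obtain the stated formulae. Conversely, for any such $\ep$ the map $a$ is nondecreasing, and
\[
a(i)\le j\iff\ep_i\le j-i-u\iff\ep_j\le j-i-u .
\]
So $a^*(j)=j+1-u-\ep_j$, and \eqref{balance} holds.

Let $\Lambda$ be the matrix with $1$ in the entries $(j,j+1)$, $z$ in the entry $(N,1)$ and $0$ elsewhere. It shifts positions by one. Substituting $\theta=\Lambda^{ul+vm}\theta'$ replaces $L$ and $M$ by
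\[
\Lambda^{-u}\Lambda^{-ul-vm}L\Lambda^{ul+vm},\qquad\Lambda^{-v}\Lambda^{-ul-vm}M\Lambda^{ul+vm}.
\]
This only permutes lattice terms. Since $\ep$ is invariant under the shifts by $u$ and $v$, the new pair has $a(j)=j+\ep_j$ and $b(j)=j+1-\ep_j$. It is \eqref{lsglp}.

For $p=q=1$, each diagonal entry of \eqref{cc} contains one power of $z$, and each other entry contains two consecutive powers. Setting $z=1$ gives \eqref{lsga}, and the lower power in entry $(i,k)$ gives \eqref{lsgb}. These equations together are equivalent to \eqref{cc}, which proves Theorem \ref{scalar}.

The next statement separates the nonconstant $\ep$ from the graded case. It also gives first integrals, which play the part of the parameter functions in \cite{h09}.

\begin{prop}
Consider \eqref{lsglp} with $N\ge3$, $x_{jk}\in P_p(z)$ and $y_{jk}\in P_q(z)$.
\begin{enumerate}
\item[(a)] If $\ep$ is nonconstant, the pair is not equivalent to a pair in (A) or (B), or to a pair of Theorem \ref{scalar} with constant $\ep$.
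\item[(b)] Generically, $\det L$ has $pN-1$ nonzero roots in $z$ if $\ep$ is constant, and $pN-2$ otherwise. These roots are independent of $m$. The same holds for $\det M$, with $q$ and $l$ in place of $p$ and $m$.
\item[(c)] Every LSG$(\ep)$ has LSG$_2$ as a reduction.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The number of rows of $f$ up to proportionality is invariant under equivalence. It is $1$ in (A) and (B). For the pairs of Theorem \ref{scalar} it is the number of residues of the $a(j)$, namely
\[
N-\#\{j\bmod N:\ep_j=1,\ \ep_{j+1}=0\}.
\]
This equals $N$ for constant $\ep$, and lies between $2$ and $N-1$ otherwise.

(b) The terms of $\det L$ are distinct monomials in the lattice terms, so none cancel. The lowest power of $z$ is $0$ if $\ep\equiv0$. Otherwise it is $1$, attained by the cycle $j\mapsto j+1$. The highest power is $pN$ if $\ep\equiv1$. Otherwise it is $pN-1$, attained by $j\mapsto j-1$. This gives the count.

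Rescaling $z$ in $L$ alone preserves the form of $L$, so generically $\det L$ and $\det M$ have no common nonzero root. By $\det\Lh\det M=\det\Mb\det L$, the nonzero roots of $\det L$ are then roots of $\det\Lh$, with multiplicity. The two determinants have equally many, so their nonzero roots agree. The argument for $M$ is the same.

(c) Two indices $j<k$ have $\ep_j=\ep_k$. Set all off-diagonal entries other than $(j,k)$ and $(k,j)$ to zero. The pair becomes a direct sum, whose $2\times2$ summand gives the equations of LSG$_2$.
\end{proof}

\section{How the remaining Lax pairs fail}\label{bad}

\subsection{Trivial Lax pairs}\label{trivial}
In family (A), suppose that $L$ is independent of the spectral variable. Any invertible $L$ and $\Lh$, and any $M$, give the solution $\Mb=\Lh ML^{-1}$. So the pair is well posed, and after a gauge transformation its equation is $\Mb=M$. The other case is symmetric.

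In family (B) with $p=q=1$, equation \eqref{cc} says that $\Lh_0M_0$ and $\Mb_0L_0$ are equal and block diagonal. Up to a gauge transformation at the new site, $\Lh_0=M_0^{-1}$ and $\Mb_0=L_0^{-1}$.

\subsection{Overdetermined Lax pairs}
For a pair that is not on the list, every irreducible family of solutions obeys a polynomial constraint on $(L,M)$ or on $(\Lh,\Mb)$.

For $p=q=1$ we can say more. The pairs $(L,M)$ that admit an invertible solution with no zero lattice term form a constructible set. If it were dense, \eqref{H} would hold. So for an unlisted pair it lies in a hypersurface, and all such solutions obey one polynomial relation among the lattice terms at a single site. In particular, no redundancy among the equations can make the overdetermined systems of \cite{h09} solvable for generic data. They may still have special solutions, which we do not classify.

\subsection{Underdetermined Lax pairs}
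Let a pair satisfy \eqref{H}, and let $(L,M)$ be generic. By Lemma \ref{blocks}(c), any two invertible solutions $(\Lh,\Mb)$ differ by left multiplication by a block diagonal matrix independent of the spectral variable. The row blocks and the column blocks coincide, so such matrices preserve the form of $L$ and $M$ from either side. The ambiguity is therefore a gauge transformation at the site $(l+1,m+1)$, and no further freedom is left. This completes the proof of Theorem \ref{main}.

\subsection{The $2\times2$ case}
Let $N=2$ and $p=q=1$. Family (A) is the special case, item 15, in Hay's list of link combinations \cite{h09}. Family (B) with two blocks is his item 7. It is listed there as underdetermined, but the solution displayed there has $\det L=0$. For invertible matrices it is determined and trivial. In Theorem \ref{scalar}, nonconstant $\ep$ gives (B) again. Constant $\ep$ gives the equations of LSG$_2$ when $u\equiv v\pmod2$ and those of LMKdV$_2$ otherwise, with $z=(F_2/F_1)^{\pm2}$ in Hay's notation.

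Hay calls a system overdetermined when it has more equations than free lattice terms. Here that means more than six, since two of the eight lattice terms can be removed by a gauge transformation. To recover his theorem we check that a pair with at most six equations, and with a solution free of zero terms, is well posed.

At least two entries of \eqref{cc} give a single equation, so $\rho_i=\gamma_k$ for at least two pairs $(i,k)$. If $\gamma_1=\gamma_2$, then $f_{jk}=\alpha_jt_k$ and $g_{jk}=\beta_jt_k$. The relation $\rho_i=\gamma_k$ makes $\alpha_jt_j$ and $\beta_jt_j$ independent of $j$, which is (A). The case $\rho_1=\rho_2$ is similar.

Otherwise $\rho_i=\gamma_{\sigma(i)}$ for a permutation $\sigma$, and the other two entries give exactly two equations each. As in Lemma \ref{two}, $\gamma_1/\gamma_2$ takes two values on the four elements of $E$. Each is taken twice, since no lattice term is forced to vanish. Pairing elements with different values gives \eqref{pairing}, and the argument of section \ref{suff} shows that the pair is well posed.

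\section{Conclusion}
We have found all well-posed Lax pairs of type $(N;p,q)$, for every size and every number of terms, without prescribing the spectral functions. Apart from the trivial pairs of section \ref{trivial}, they are matrix polynomials twisted by a diagonal matrix, or periodic band matrices cut out by a staircase. Elliptic or other spectral functions therefore produce no further equations in this class.

The classification requires all entries of a given matrix to have the same number of terms. Zero entries, as in \cite{h11} and in \cite{fx} for $N\ge3$, and unequal numbers of terms are not covered. We have also not studied the Poisson structure of LSG$(\ep)$, or whether Miura-type transformations connect the systems with nonconstant $\ep$ to graded ones.

\end{document}
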